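\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[a4paper, hmargin=2cm, vmargin={3cm, 3cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\br}[1]{\langle #1\rangle}

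\begin{document}

\title[Exact asymptotics in the hierarchical Coulomb gas]{Exact asymptotics of large charge fluctuations in the hierarchical Coulomb gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hierarchical Coulomb gas is Chatterjee's dyadic analogue of the two-dimensional one-component plasma. Nishry and Yakir showed that its large charge fluctuations have the exponents predicted by Jancovici, Lebowitz and Manificat. We determine the logarithm of the probability up to a factor $1+o(1)$. The result holds at every temperature, uniformly in the number of particles, and for fluctuations of every size beyond the typical one, up to and including an empty domain and a domain containing all the particles. The constants of the Euclidean law are replaced by log-periodic functions, and we show that in general these do oscillate.
\end{abstract}
\maketitle

\section{Introduction}
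In the two-dimensional one-component plasma, identical point charges repel each other logarithmically, while a uniform background keeps the system neutral. Screening makes it expensive to move charge across the boundary of a region. In this paper we compute that cost, to leading order and for any large amount of charge, in the hierarchical version of the plasma.

\subsection{Charge fluctuations and the JLM law}
Martin and Yalcin~\cite{MY} argued that the excess charge in a disk of large radius $R$ is typically of order $\sqrt R$. Jancovici, Lebowitz and Manificat~\cite{JLM} considered an excess $t=R^\alpha$ with $\alpha>\frac12$. Their prediction, the \emph{JLM law}, is that minus the logarithm of its probability is asymptotic to
\begin{equation}\label{eq:JLM}
c_1\,\frac{t^2}{R}\quad(\tfrac12<\alpha<1),\qquad
c_2\,\frac{t^3}{R^2}\quad(1<\alpha<2),\qquad
c_3\,t^2\log\frac{t}{R^2}\quad(\alpha>2),
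\end{equation}
with constants determined by the temperature and the density. A weaker form of the law retains only the order $R^{\varphi(\alpha)+o(1)}$, where $\varphi(\alpha)$ equals $2\alpha-1$, $3\alpha-2$ and $2\alpha$ in the three ranges.

\subsection{The hierarchical Coulomb gas}
Let $\cD_k$ be the family of half-open dyadic subsquares of $[0,1)^2$ of side $2^{-k}$, which we call squares of \emph{level} $k$, and let $\cD=\bigcup_{k\ge0}\cD_k$. Write $w(x,y)$ for the number of squares in $\cD$ that contain both $x$ and $y$. The gas introduced by Chatterjee~\cite{Cha} consists of $n$ points in $[0,1)^2$ with joint density
\[
\frac1{Z(n)}e^{-\beta\mathcal H},\qquad \mathcal H=\sum_{i<j}w(x_i,x_j),
\]
where $\beta>0$ is fixed. We denote its counting measure by $\mu_n$ and the area of a set $A$ by $|A|$, and we put $\Delta_n(A)=\mu_n(A)-n|A|$.

A \emph{shape} is a compact convex set $\Omega$ with the origin in its interior and with $C^\infty$ boundary of positive curvature. We fix a shape and count the points in
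\[
D=z+\frac R{\sqrt n}\,\Omega,\qquad\text{always assuming that } D\subset[0,1)^2 .
\]
For the unit disk $\Omega$, Nishry and Yakir~\cite[Theorem~1]{NY} proved the weaker form of the JLM law:
\begin{equation}\label{eq:NY}
-\log\bP\big[|\Delta_n(D)|\ge R^\alpha\big]=R^{\varphi(\alpha)+o(1)} .
\end{equation}
We replace~\eqref{eq:NY} by an asymptotic equality. Two rate functions are needed.

The first is a surface quantity. Let $e_\theta=(\cos\theta,\sin\theta)$, and let $r(\theta)$ be the radius of curvature of $\partial\Omega$ at the point with outer normal $e_\theta$. We equip the sets $H(\theta,s)=\{x\in[0,1)^2:x\cdot e_\theta\le s\}$ with the measure $\mathrm dH=r(\theta)\dd\theta\dd s$, where $\theta\in[0,2\pi)$ and $s\in\bR$. For a quantity $f_A$ that depends on a set $A$, we write $\bar f=\int f_H\dd H$. Put
\[
g_A(N,\la)=\log\bE\,e^{\la\Delta_N(A)},
\]
extended to real $N\ge0$ by linear interpolation, and for $\rho>0$ define
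\begin{equation}\label{eq:defLa}
\La_\rho(\la)=\lim_{k\to\infty}\frac{\bar g(4^k\rho,\la)}{\sqrt{4^k\rho}},\qquad
I_\rho(x)=\sup_{\la\ge0}\big\{\la x-\La_\rho(\la)\big\}.
\end{equation}

The second is electrostatic. Let $\cM_m$ be the set of non-negative absolutely continuous measures on $[0,1)^2$ of mass $m$. The \emph{energy} of $\nu\in\cM_m$ and the minimal energy of a fluctuation are
\[
\cE(\nu)=\frac12\sum_{Q\in\cD}\big(\nu(Q)-m|Q|\big)^2,\qquad
E_\pm(t)=\inf\big\{\cE(\nu):\nu\in\cM_n,\ \pm(\nu(D)-n|D|)\ge t\big\}.
\]
The largest possible fluctuations of each sign are $t_+=n(1-|D|)$ and $t_-=n|D|$.

In the statements below, $(n,z,R,t)$ runs along an arbitrary sequence with $R\to\infty$, so the results are uniform in all these parameters. We write $a\ll b$ if $a/b\to0$, and $a\sim b$ if $a/b\to1$.

\begin{theorem}\label{thm:main}
For every $\beta>0$ and every shape, the limit in~\eqref{eq:defLa} exists, and for either choice of sign
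\[
-\log\bP\big[\pm\Delta_n(D)\ge t\big]\sim
\begin{cases}
R\,I_n(t/R), & \text{if } \sqrt R\ll t\ll R^2,\\[2pt]
\beta E_\pm(t), & \text{if } R\ll t\le t_\pm .
\end{cases}
\]
\end{theorem}

The two ranges overlap, and together they cover every possible $t\gg\sqrt R$. This includes the critical exponents $\alpha=1$ and $\alpha=2$, the hole event $t=t_-$, and macroscopic domains. Away from the critical exponents the rates simplify. Let $v_A(N)=\Var\mu_N(A)$, again interpolated linearly, and let
\[
T_A(m)=\sup_{\nu\in\cM_m}\big\{\nu(A)-m|A|-\cE(\nu)\big\}.
\]
Define
\[
\sigma^2(\rho)=\lim_{k\to\infty}\frac{\bar v(4^k\rho)}{\sqrt{4^k\rho}},\qquad
\tau(\rho)=\lim_{k\to\infty}\frac{\bar T(4^k\rho)}{\sqrt{4^k\rho}},\qquad
\Psi(\rho)=\sup_{y>0}\big\{y-y^{3/2}\tau(\rho/y)\big\}.
\]
Neither $\tau$ nor $\Psi$ depends on $\beta$.

\begin{theorem}\label{thm:regimes}
The functions $\sigma^2,\tau,\Psi$ are well defined, positive, continuous and invariant under $\rho\mapsto4\rho$.
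\begin{enumerate}
\item[(a)] If $\sqrt R\ll t\ll R$, then $\displaystyle-\log\bP[\pm\Delta_n(D)\ge t]\sim\frac1{2\sigma^2(n)}\,\frac{t^2}R$.
\item[(b)] If $R\ll t\ll R^2$, then $\displaystyle-\log\bP[\pm\Delta_n(D)\ge t]\sim\beta\,\Psi\Big(\frac{nR^2}{t^2}\Big)\frac{t^3}{R^2}$.
\item[(c)] If $R^2\ll t\le t_+$, then all limit points of
\[
\Theta=\frac{-\log\bP[\Delta_n(D)\ge t]}{\beta\,t^2\log_4(t/R^2)}
\]
lie in $[\frac18,\frac12]$. If $z$ is a fixed point with rational coordinates, exactly $q\in\{0,1,2\}$ of which are dyadic, then $\Theta\to2^{-q-1}$.
\end{enumerate}
\end{theorem}

One may ask whether~\eqref{eq:JLM} holds literally, with constants. In general it fails in each of the three ranges.

\begin{theorem}\label{thm:osc}
\begin{enumerate}
\item[(a)] There is an absolute constant $\beta_0$ such that $\sigma^2(1)<\sigma^2(2)$ for every shape and every $\beta\ge\beta_0$.
\item[(b)] The function $\Psi$ is non-constant for a set of shapes that is open and dense in the Hausdorff metric. This set contains all sufficiently eccentric axis-parallel ellipses.
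\item[(c)] Let $t=R^\alpha$ with $\alpha>2$. For every shape, every $\beta>0$ and almost every $z$,
\[
\lim_{R\to\infty}\liminf_{n\to\infty}\Theta=\frac18,\qquad\lim_{R\to\infty}\limsup_{n\to\infty}\Theta=\frac12 .
\]
\end{enumerate}
\end{theorem}

\begin{remark*}
Theorems~\ref{thm:main} and~\ref{thm:regimes}, and parts (a) and (c) of Theorem~\ref{thm:osc}, apply in particular to the disk. We do not decide whether $\Psi$ is non-constant for the disk itself, nor whether $\sigma^2$ is non-constant for $\beta<\beta_0$.
\end{remark*}

\subsection{Related works}
The closest earlier work is~\cite{NY}. We take from it the splitting of the discrepancy into a martingale term and a sum of conditionally independent boundary terms, and the use of a change of measure on the latter. The martingale goes back to Chatterjee~\cite{Cha}, who showed that the variance lies between $cR$ and $CR\log^2R$. Higher dimensions were studied by Ganguly and Sarkar~\cite{GS}.

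For the Ginibre ensemble, which is the determinantal case of the Euclidean plasma, the law~\eqref{eq:JLM} and the rate functions at $\alpha=1$ and $\alpha=2$ are known; see Shirai~\cite{Shi}, Lacroix-A-Chez-Toine et al.~\cite{LGC}, and Fenzl and Lambert~\cite{FL}. Those results use the independence of the moduli of the points. Theorem~\ref{thm:main} is a hierarchical counterpart of their logarithmic asymptotics, valid at all temperatures. For the zeros of the Gaussian entire function, the exponent $\varphi$ was established by Nazarov, Sodin and Volberg~\cite{NSV}.

The description of macroscopic deviations by a constrained energy minimum is classical; see Ben Arous and Guionnet~\cite{BG}, and Charlier~\cite{Charlier} for planar hole probabilities. Lemma~\ref{lem:meanfield} below is a version of the usual argument. The mean-field limit of $p$-adic Coulomb gases is treated in~\cite{TZ}. The coupling in Lemma~\ref{lem:insert} rests on Efron's monotonicity property of log-concave laws~\cite{Efron}.

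\subsection{Structure of the proof}
The paper is organized by the size of the fluctuation.
\begin{itemize}
\item Section~\ref{sec:prelim} contains the probabilistic and geometric tools.
\item Section~\ref{sec:pressure} finds the asymptotics of $g_D(n,\la)$ for $|\la|\ll R^2$.
\item Section~\ref{sec:surface} treats the range $\sqrt R\ll t\ll R^2$.
\item Section~\ref{sec:bulk} treats $t$ of order at least $R^2$, and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:regimes}.
\item Section~\ref{sec:osc} proves Theorem~\ref{thm:osc}.
\end{itemize}
The starting point is that $Z(N)/N!$ is log-concave in $N$. This gives Gaussian tails for the counts in dyadic squares with no logarithmic loss. It also shows that one extra particle changes $g_A(N,\la)$ by at most $|\la|$. As a result, splitting a square into its four children changes $g_A$ by only $O(\la^2)$, however many particles the square holds. We split down to squares whose expected count is a large multiple of $\max(1,|\la|)$. The accumulated error is then small, and the boundary of $D$ looks like a straight line with equidistributed offset. This gives $g_D(n,\la)\sim R\La_n(\la)$.

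When $t$ is of order at least $R^2$, entropy is negligible. The difficulty there is that curves can carry measures of finite energy, so it is not clear that $E_\pm(t)$ is stable under approximation of $D$ by unions of squares. We prove this stability using the curvature of $\partial D$.

\subsubsection*{Policy on constants}
Positive constants $C,c$, and those implicit in $O(\cdot)$ and $\asymp$, may depend on $\beta$ and $\Omega$, and may differ between occurrences. Any other dependence is indicated.

\section{Preliminaries}\label{sec:prelim}
We use the following notation.
\begin{itemize}
\item $A_Q$ and $\nu_Q$ are the images of $A\cap Q$ and $\nu|_Q$ under the homothety taking $Q$ onto $[0,1)^2$.
\item $\nu^{(k)}$ is obtained from $\nu$ by spreading the mass of each $Q\in\cD_k$ uniformly over $Q$.
\item $\cF_k$ is generated by the counts in the squares of level $k$.
\item $\br\la=\max(1,|\la|)$ and $\psi(\la)=\la^2\br\la^{-1/2}$.
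\item $\ell$ is the largest integer $\ge0$ with $2^{-\ell}\ge\operatorname{diam}D$, and $\ell=0$ if there is none. Thus $n4^{-\ell}\asymp R^2$, and $D$ meets at most four squares of each level $j\le\ell$.
\item $\cV_k$ is the set of squares of level $k$ that meet $\partial D$. By convexity, $\#\cV_k\le C2^{k-\ell}$ for $k\ge\ell$.
\end{itemize}

\subsection{Basic facts}
By symmetry, $\bE\mu_N(A)=N|A|$. We quote two further facts.

\begin{proposition}[{\cite[Lemma~3.6]{Cha}, \cite[Proposition~2 and Claim~3]{NY}}]\label{prop:basic}
Given $\cF_k$, the configurations in the squares $Q\in\cD_k$ are independent, and the one in $Q$ is a rescaled hierarchical gas with $\mu_N(Q)$ points. Moreover,
\begin{equation}\label{eq:Z}
\Big|\log Z(N)+\frac{2\beta}3N^2\Big|\le CN\log(N+1).
\end{equation}
\end{proposition}

A configuration with counting measure $\mu$ has $\mathcal H=\sum_{Q\in\cD}\binom{\mu(Q)}2$. For $\nu\in\cM_m$, expanding the squares gives
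\begin{equation}\label{eq:energy}
\cE(\nu)=\frac12\sum_{Q\in\cD}\nu(Q)^2-\frac23m^2,\qquad\text{and hence}\qquad
\cE(\nu)=\cE(\nu^{(k)})+\sum_{Q\in\cD_k}\cE(\nu_Q).
\end{equation}

\subsection{The top level of the tree}
Let $X=(\Delta_N(Q))_{Q\in\cD_1}\in\bR^4$. Let $x^*$ be a value of $X$ for which the four counts differ by at most one. Then $|x^*|\le1$, and $x^*=0$ if $4\mid N$.

\begin{lemma}\label{lem:tail}
The sequence $a(N)=Z(N)/N!$ is log-concave, and
\begin{equation}\label{eq:top}
\bP[X=x]\le\exp\big(-\tfrac\beta2(|x|^2-|x^*|^2)\big).
\end{equation}
Furthermore, $\bE\exp(c\Delta_N(Q)^2)\le C$ for all $N$ and all $Q\in\cD$.
\end{lemma}

\begin{proof}
Define $a_k$ like $a$, keeping in $\mathcal H$ only the squares of level at most $k$. Sorting the points among the squares of $\cD_1$ gives
\[
a_0(N)=\frac{e^{-\beta\binom N2}}{N!},\qquad a_{k+1}(N)=4^{-N}e^{-\beta\binom N2}a_k^{*4}(N),
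\]
where $*$ denotes convolution. Products and convolutions of positive log-concave sequences are log-concave, and $a_k\to a$ pointwise. Hence $a$ is log-concave, and so is
\[
b(N)=e^{\beta N^2/2}a(N)=(e^{\beta/2}/4)^Na^{*4}(N).
\]
The law of the four counts $N_i=N/4+x_i$ is proportional to $\prod a(N_i)$, and therefore to $e^{-\beta|x|^2/2}\prod b(N_i)$. By log-concavity, $\prod b(N_i)$ is largest at $x^*$. So even the ratio $\bP[X=x]/\bP[X=x^*]$ obeys the bound~\eqref{eq:top}. In particular, $\bE e^{c|X|^2}\le C$.

Let $Q\in\cD_k$ have ancestors $Q_j\in\cD_j$. Then $\Delta_N(Q)=\sum_{j=1}^k4^{j-k}\xi_j$, where $\xi_j=\mu_N(Q_j)-\frac14\mu_N(Q_{j-1})$. Proposition~\ref{prop:basic} gives $\bE e^{c\xi_j^2}\le C$. The weights $\frac34\cdot4^{j-k}$ sum to at most one, so the last assertion follows from the convexity of $u\mapsto e^{cu^2}$.
\end{proof}

\begin{lemma}\label{lem:insert}
For every Borel set $A$ and every $N\ge0$, there is a coupling in which $\mu_{N+1}(A)-\mu_N(A)\in\{0,1\}$.
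\end{lemma}

\begin{proof}
Let $u$ be a positive log-concave sequence, and let $Y_N$ have law proportional to $u(j)u(N-j)$ on $0\le j\le N$. The likelihood ratio $u(N+1-j)/u(N-j)$ is non-decreasing in $j$, so $Y_{N+1}$ stochastically dominates $Y_N$. By symmetry, $N+1-Y_{N+1}$ dominates $N-Y_N$. The quantile coupling therefore satisfies $Y_{N+1}-Y_N\in\{0,1\}$.

Apply this with $u=a*a$ to divide the points between two pairs of squares, and then with $u=a$ within each pair. This couples the counts in $\cD_1$ so that three agree and the fourth increases by one. By Proposition~\ref{prop:basic} we may iterate, which proves the lemma for finite unions of dyadic squares. For general $A$, approximate by such unions $A'$, use $\bP[\mu_N(A)\ne\mu_N(A')]\le N|A\triangle A'|$, and take a subsequential limit of the couplings.
\end{proof}

\subsection{Comparison with the energy}
\begin{lemma}\label{lem:meanfield}
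Let $N,k\ge1$, and put $\gamma_k=3k/(3k+1)$.
\begin{enumerate}
\item[(a)] The density of the gas at a configuration with counting measure $\mu$ is at most
\[
\exp\big(-\beta\gamma_k\cE(\mu^{(k)})+C(Nk+N^2/k)\big).
\]
\item[(b)] If $\nu=\nu^{(k)}\in\cM_N$ and $A$ is a Borel set, then
\[
\bP\big[\mu_N(A)\ge\lfloor\nu(A)\rfloor\big]\ge\exp\big(-\beta\cE(\nu)-C(Nk+N^2/k)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The error in~\eqref{eq:Z} is $O(N^{3/2})$, hence $O(Nk+N^2/k)$. For (a), the numbers $s_j=\sum_{Q\in\cD_j}\mu(Q)^2$ are non-increasing, so
\[
\cE(\mu^{(k)})+\frac23N^2=\frac12\sum_{j=0}^ks_j+\frac{s_k}6\le\frac1{2\gamma_k}\sum_{j=0}^ks_j\le\frac{\mathcal H+kN}{\gamma_k}.
\]
Together with~\eqref{eq:Z}, this proves (a).

For (b), write $\nu=\pi_1+\dots+\pi_N$, where the $\pi_i$ are probability measures and the first $\lfloor\nu(A)\rfloor$ of them equal $\nu|_A/\nu(A)$. Each $\pi_i$ has density at most $N4^k$. Under $\pi=\bigotimes\pi_i$ the event in (b) holds almost surely, and
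\[
\bE_\pi\mathcal H=\sum_Q\sum_{i<j}\pi_i(Q)\pi_j(Q)\le\cE(\nu)+\tfrac23N^2 .
\]
By Jensen's inequality, the probability in (b) is at least $Z(N)^{-1}(N4^k)^{-N}e^{-\beta\bE_\pi\mathcal H}$.
\end{proof}

\subsection{Geometric claims}
The first statement is a classical lattice point count, made uniform over monotone test functions.

\begin{lemma}\label{lem:equi}
Let $F$ be a function on the convex subsets of $[0,1)^2$ which vanishes on $\emptyset$ and on $[0,1)^2$, and for which $|A|+F(A)$ is non-decreasing under inclusion. For $y\in\bR^2$ and $\xi\in\bZ^2$, put $A_\xi=(y+L\Omega-\xi)\cap[0,1)^2$. Then, as $L\to\infty$,
\[
\frac1L\sum_{\xi\in\bZ^2}F(A_\xi)-\int F(H)\dd H\longrightarrow0,
\]
uniformly in $F$ and $y$.
\end{lemma}

\begin{proof}
Let $x(\theta)\in\partial\Omega$ be the point with outer normal $e_\theta$. For large $L$, each point within distance $4$ of $y+L\partial\Omega$ has a unique representation $y+Lx(\theta)-se_\theta$ with $|s|\le4$. The area element is $(Lr(\theta)-s)\dd\theta\dd s$.

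Take a smooth function $\phi(\theta,s)$ supported in $|s|<4$, and let $\Phi$ be the corresponding function on $\bR^2$. The derivatives of $\Phi$ of order at most three are bounded uniformly in $L$, and its support has area $O(L)$. Hence $|\widehat\Phi(\eta)|\le C_\phi L|\eta|^{-3}$. For fixed $\eta\ne0$ we have $\widehat\Phi(\eta)=o(L)$, because the phase $L\,\eta\cdot x(\theta)$ has only two stationary points. Since $|\widehat\Phi|$ does not depend on $y$, Poisson summation gives
\[
\frac1L\sum_\xi\Phi(\xi)\to\int\phi\dd H,
\]
uniformly in $y$. By approximation, the same holds when $\phi$ is the indicator of a rectangle in $|s|\le2$.

Only $|s|\le2$ contributes to the sum or the integral in the lemma. If $\xi$ has coordinates $(\theta,s)$, then $H(\theta,s-C/L)\subset A_\xi\subset H(\theta,s)$. Divide $[0,2\pi)\times[-2,2]$ into a grid with mesh $\delta$ in $s$ and at most $\delta$ in $\theta$. For large $L$, all the sets $A_\xi$ and $H(\theta,s)$ that come from the cell with lower left corner $(\theta_i,s_j)$ lie between $H(\theta_i,s_j-3\delta)$ and $H(\theta_i,s_j+3\delta)$. The oscillation of $F$ over these sets is at most the increment of $2|\cdot|+F$ between the two half-planes. For fixed $i$, these increments sum over $j$ to at most $12$. Since $|F|\le1$, the difference in the lemma is $O(\delta)+o(1)$, uniformly in $F$ and $y$.
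\end{proof}

There is $j_0=j_0(\Omega)$ such that
\begin{equation}\label{eq:room}
\begin{gathered}
D\text{ contains a square of level }\ell+j_0,\text{ and}\\
\text{each }Q\in\cD_\ell\text{ contains a square of level }\ell+j_0\text{ disjoint from }D.
\end{gathered}
\end{equation}
Indeed, $D$ contains a disk of radius $c2^{-\ell}$ about $z$. If $\operatorname{diam}D\le2^{-\ell}$, then $D$ cannot come close to two opposite corners of $Q$. Otherwise $Q=[0,1)^2\supset D$, and the bounded curvature of $\partial D$ keeps $D$ away from the corners.

Let $d_j=2^{-\ell-j}$, and let $\mathcal X$ be the set of the four points of $\partial D$ at which the tangent is parallel to an axis. Fix a large constant $C_0$. We call $Q\in\cV_{\ell+j}$ \emph{good} if it contains a point $x\in\partial D$ such that $\dist(x,\mathcal X)\ge C_0d_j$ and at least one coordinate of $x$ lies in the middle half of the corresponding side of $Q$. For a measure $\omega$, write
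\[
\|\omega\|_Q^2=\sum_{S\in\cD,\ S\subset Q}\omega(S)^2 .
\]

\begin{claim}\label{cl:good}
Let $Q\in\cV_{\ell+j}$ be good, and let $A$ be $D$ or its complement. There is a union of squares of level $\ell+2j+1$, contained in $(A\cap Q)\setminus\partial D$, whose uniform probability measure $\omega$ satisfies $\|\omega\|_Q^2\le16$.
\end{claim}

\begin{proof}
Suppose that the first coordinate of $x$ lies in the middle half, and let $\phi$ be the signed distance to $\partial D$. Positive curvature gives $|\partial_1\phi(x)|\ge c\dist(x,\mathcal X)/d_0\ge cC_0d_j/d_0$. The Hessian of $\phi$ is $O(1/d_0)$ within distance $cd_0$ of $\partial D$, and $d_j\le2d_0/C_0$. So if $C_0$ is large, then for $d_j/8\le u\le d_j/4$ the two numbers $\phi(x\pm(u,0))$ have opposite signs and modulus at least $d_j^2/d_0=2d_{2j+1}$.

One of these two horizontal segments lies in $A\cap Q$. Take the squares of level $\ell+2j+1$ that meet it. They form a row of length at least $d_j/8$ inside $(A\cap Q)\setminus\partial D$. Hence $\omega(S)\le8\cdot2^{-i}$ for every square $S$ that is $i$ levels below $Q$, and $\|\omega\|_Q^2\le\sum_{i\ge0}8\cdot2^{-i}=16$.
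\end{proof}

\section{The surface pressure}\label{sec:pressure}
We study $g_A$ together with its electrostatic analogue
\[
G_A(m,\la)=\sup_{\nu\in\cM_m}\big\{\la(\nu(A)-m|A|)-\beta\cE(\nu)\big\}.
\]
By scaling, $G_A(m,\la)=\beta^{-1}\la^2T_A(\beta m/\la)$ for $\la>0$. In this section $f$ stands for $g$ or $G$, and $\la\ne0$. From Lemma~\ref{lem:cut2} on, we assume $|\la|\ge1$ whenever $f=G$. We often omit the argument $\la$.

\subsection{Splitting a square}
\begin{claim}\label{cl:basic}
The function $f_A(m,\la)$ is convex in $\la$, takes values in $[0,|\la|m]$, and vanishes when $|A|\in\{0,1\}$. The quantity $m|A|+f_A(m,\la)/\la$ is non-decreasing in $A$. Finally,
\begin{equation}\label{eq:lip}
|f_A(m)-f_A(m')|\le|\la|\,|m-m'|.
\end{equation}
\end{claim}

\begin{proof}
All but~\eqref{eq:lip} is immediate from the definitions. For $g$, the bound~\eqref{eq:lip} follows from Lemma~\ref{lem:insert}. Adding a multiple of $\Leb$ to $\nu$ shows that $G_A$ is non-decreasing in $m$. Replacing $\nu$ by $\gamma\nu$ shows that $G_A(\gamma m)\ge\gamma G_A(m)$ for $\gamma\in[0,1]$. Thus $0\le G_A(m)-G_A(\gamma m)\le(1-\gamma)|\la|m$.
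\end{proof}

\begin{lemma}\label{lem:cut}
Suppose that $A$ meets at most four squares of $\cD_j$. Then, for all integers $N\ge0$ and all real $m\ge0$,
\begin{align}
0&\le g_A(N)-\sum_{Q\in\cD_j}\bE\,g_{A_Q}(\mu_N(Q))\le C\la^2,\label{eq:cutg}\\
0&\le G_A(m)-\sum_{Q\in\cD_j}G_{A_Q}(4^{-j}m)\le C\la^2.\label{eq:cutG}
\end{align}
\end{lemma}

\begin{proof}
The sums below run over the squares that meet $A$. Conditioning on $\cF_j$ gives $g_A(N)=\log\bE e^Y$, where
\[
Y=\sum_Q\Big(\la|A_Q|\Delta_N(Q)+g_{A_Q}(\mu_N(Q))\Big).
\]
By~\eqref{eq:lip}, $Y$ differs from a constant by at most $2|\la|\sum_Q|\Delta_N(Q)|$. By Lemma~\ref{lem:tail}, $(Y-\bE Y)/\la$ is therefore a centered variable of bounded sub-Gaussian norm. Hence $0\le\log\bE e^{Y-\bE Y}\le C\la^2$, which is~\eqref{eq:cutg}.

For $\nu\in\cM_m$, put $\delta_Q=\nu(Q)-4^{-j}m$. By~\eqref{eq:energy} and~\eqref{eq:lip},
\[
\la(\nu(A)-m|A|)-\beta\cE(\nu)\le\sum_Q\Big(G_{A_Q}(4^{-j}m)+2|\la\delta_Q|-\frac\beta2\delta_Q^2\Big).
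\]
This gives the upper bound in~\eqref{eq:cutG}. For the lower bound, restrict the supremum to measures with $\nu^{(j)}=m\Leb$.
\end{proof}

For small $\la$ we need more than~\eqref{eq:lip} to remove the expectation from~\eqref{eq:cutg}.

\begin{lemma}\label{lem:cut2}
Let $A$ be convex and let $m\ge\br\la$. For all $m'\ge0$,
\begin{equation}\label{eq:lip2}
|g_A(m')-g_A(m)|\le C\la^2(m/\br\la)^{1/4}(1+|m'-m|)^2 .
\end{equation}
If moreover $A$ meets at most four squares of $\cD_j$, then
\begin{equation}\label{eq:cut2}
\Big|f_A(4^jm)-\sum_{Q\in\cD_j}f_{A_Q}(m)\Big|\le C\la^2(m/\br\la)^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Given $N\ge1$, iterate~\eqref{eq:cutg} with $j=1$ down to the level $k$ for which $4^{k-1}<N\le4^k$. At level $i$, only $O(2^i)$ squares have $0<|A_Q|<1$. At level $k$, use Hoeffding's bound $g_B(N')\le\la^2N'^2/8$ and the estimate $\bE\mu_N(Q)^2\le C$. This yields $g_A(N,\la)\le C\la^2\sqrt N$ for all $\la$.

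We claim that for all $N\ge0$,
\begin{equation}\label{eq:step}
|g_A(N+1)-g_A(N)|\le C\la^2(N+1)^{1/4}.
\end{equation}
By~\eqref{eq:lip} we may assume that $|\la|(N+1)^{1/4}\le1$. Let $U=\Delta_N(A)$. The bound just proved gives $\bE\exp(2|U|/(N+1)^{1/4})\le C$, and so $\bE|e^{\la U}-1|\le C|\la|(N+1)^{1/4}$. In the coupling of Lemma~\ref{lem:insert} we have $\Delta_{N+1}(A)=U+\xi$, with $|\xi|\le1$ and $\bE\xi=0$. Therefore
\[
\bE e^{\la(U+\xi)}-\bE e^{\la U}=\bE\big[(e^{\la U}-1)(e^{\la\xi}-1)\big]+\bE\big[e^{\la\xi}-1\big]=O\big(\la^2(N+1)^{1/4}\big).
\]
Both expectations on the left are at least $1$, so~\eqref{eq:step} follows.

Now~\eqref{eq:lip2} follows from~\eqref{eq:step} if $|\la|\le1$, and from~\eqref{eq:lip} if $|\la|\ge1$. For $f=G$, the bound~\eqref{eq:cut2} is contained in~\eqref{eq:cutG}. For $f=g$, apply~\eqref{eq:cutg} to the integers $N$ adjacent to $4^jm$, and use~\eqref{eq:lip2} together with $\bE(1+|\mu_N(Q)-m|)^2\le C$.
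\end{proof}

\subsection{From half-planes to $D$}
\begin{proposition}\label{prop:limit}
The limit $\La^f_\rho(\la)=\lim_k(4^k\rho)^{-1/2}\bar f(4^k\rho,\la)$ exists. It is even in $\la$, continuous in $\rho$, and invariant under $\rho\mapsto4\rho$. For $m\ge\br\la$,
\begin{equation}\label{eq:rate}
\big|m^{-1/2}\bar f(m,\la)-\La_m^f(\la)\big|\le C\psi(\la)(\br\la/m)^{1/4}.
\end{equation}
\end{proposition}

\begin{proof}
For $Q\in\cD_1$ we have $H(\theta,s)_Q=H(\theta,2s-s_Q)$, where $s_Q$ does not depend on $s$. So integrating~\eqref{eq:cut2} with $j=1$ over $|s|\le2$ and over $\theta$ gives
\[
|\bar f(4m)-2\bar f(m)|\le C\la^2(m/\br\la)^{1/4}.
\]
Divide by $2\sqrt m$ and sum along $m,4m,16m,\dots$. This proves convergence and~\eqref{eq:rate}. Continuity in $\rho$ follows from~\eqref{eq:rate} and~\eqref{eq:lip}. Finally, $f_H(m,-\la)=f_{H^c}(m,\la)$, and the half-turn about the center of the square maps $H(\theta,s)^c$ to $H(\theta,\cos\theta+\sin\theta-s)$, up to a null set. So $\bar f$ is even in $\la$.
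\end{proof}

Thus $\La_\rho=\La^g_\rho$ exists. Taking $\beta=\la=1$ shows that $\tau$ exists and is continuous. By scaling,
\begin{equation}\label{eq:Gamma}
\Gamma_\rho(\la):=\La_\rho^G(\la)=\beta^{-1/2}|\la|^{3/2}\tau(\beta\rho/|\la|)
\end{equation}
exists for all $\la\neq0$. Both $\La_\rho$ and $\Gamma_\rho$ vanish at the origin and are convex, being limits of convex functions.

\begin{proposition}\label{prop:D}
Fix $M'\ge M\ge1$. Suppose that $m=n4^{-k}\in[M\br\la,M'\br\la]$ and $R^2/m\to\infty$. Then both $f_D(n,\la)$ and $\sum_{Q\in\cV_k}f_{D_Q}(m,\la)$ are equal to
\[
R\La_n^f(\la)+R\psi(\la)\big(O(M^{-1/4})+o(1)\big),
\]
uniformly in $n,z,\la$. Consequently,
\begin{equation}\label{eq:pressure}
f_D(n,\la)=R\La^f_n(\la)+o\big(R\psi(\la)\big)\qquad\text{uniformly as }\br\la/R^2\to0 .
\end{equation}
\end{proposition}

\begin{proof}
Eventually $k\ge\ell$. Put $m_j=n4^{-j}$. Apply~\eqref{eq:cut2} once with $j=\ell$, and then with $j=1$ to every square in $\cV_\ell,\dots,\cV_{k-1}$. Since $\#\cV_j\le CR/\sqrt{m_j}$,
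\[
\Big|f_D(n)-\sum_{Q\in\cV_k}f_{D_Q}(m)\Big|\le C\sum_{j=\ell}^k\frac R{\sqrt{m_j}}\,\la^2\Big(\frac{m_j}{\br\la}\Big)^{1/4}\le CR\psi(\la)M^{-1/4}.
\]

Next we apply Lemma~\ref{lem:equi} with $L=R/\sqrt m$. If $|\la|\ge1$, Claim~\ref{cl:basic} allows us to take $F(A)=f_A(m)/(\la m)$, and here $|\la|m\le M'\la^2$. Now let $|\la|<1$, so that $f=g$ and $m\le M'$. For $N\le M'+1$, the function $u\mapsto e^{\la u}-\la u$ is $C_{M'}\la^2$-Lipschitz on $[-N,N]$, and $\bE|\Delta_N(A)-\Delta_N(B)|\le2N|A\triangle B|$. Hence $|g_A(m)-g_B(m)|\le C'_{M'}\la^2|A\triangle B|$, and we may take $F(A)=g_A(m)/(C'_{M'}\la^2)$. In both cases
\[
\sum_{Q\in\cV_k}f_{D_Q}(m)=L\bar f(m)+o(L\la^2),
\]
and $L\la^2\le R\psi(\la)$. The first assertion now follows from~\eqref{eq:rate}, because $\La^f_m=\La^f_n$. For~\eqref{eq:pressure}, take $M'=4M$ with $M$ arbitrarily large.
\end{proof}

\subsection{Small and large $\la$}
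\begin{proposition}\label{prop:asym}
The function $\sigma^2$ exists and is continuous, and $\sigma^2$ and $\tau$ are positive. Uniformly in $\rho$,
\[
\La_\rho(\la)\sim\tfrac12\sigma^2(\rho)\la^2\quad(\la\to0),\qquad\La_\rho(\la)=\Gamma_\rho(\la)+O(\la^{7/5})\quad(\la\to\infty).
\]
In particular, $\La_\rho(\la)\asymp\psi(\la)$ for all $\rho$ and $\la$.
\end{proposition}

\begin{proof}
As $\la\to0$ we have $2\bar g(m,\la)/\la^2\to\bar v(m)$, uniformly for bounded $m$. Divide~\eqref{eq:rate} by $\la^2$ and let $\la\to0$, and then let $m=4^k\rho\to\infty$. This shows that the limit defining $\sigma^2$ exists, uniformly for $\rho\in[1,4]$, and that $2\La_\rho(\la)/\la^2\to\sigma^2(\rho)$ uniformly.

For positivity we derive an exact formula. Fix $N\geq1$, let $W_k=\Var\mu_N(Q)$ for $Q\in\cD_k$, and put $p_Q=|H_Q|$. The martingale $\bE[\Delta_N(H)\mid\cF_k]$ has increments
\[
\sum_{Q\in\cD_k}\ \sum_{Q'\text{ child of }Q}(p_{Q'}-p_Q)\big(\mu_N(Q')-\tfrac14\mu_N(Q)\big).
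\]
The terms for different $Q$ are uncorrelated. For a given $Q$, the four variables $\mu_N(Q')-\frac14\mu_N(Q)$ are exchangeable, sum to zero, and have variance $W_{k+1}-W_k/16$. So the increment has variance $\frac43(W_{k+1}-W_k/16)\sum_{Q}\sum_{Q'}(p_{Q'}-p_Q)^2$. Now
\[
\sum_{Q'}(p_{Q'}-p_Q)^2=4p_Q(1-p_Q)-\sum_{Q'}p_{Q'}(1-p_{Q'}),\qquad\int\sum_{Q\in\cD_k}p_Q(1-p_Q)\dd H=2^k\kappa,
\]
where $\kappa=\int|H|(1-|H|)\dd H>0$. Also $W_0=0$ and $W_k\le N^24^{-k}$. Summing over $k$ gives
\begin{equation}\label{eq:var}
\bar v(N)=\frac43\kappa\sum_{k\ge0}2^{k+1}\Big(W_{k+1}-\frac{W_k}{16}\Big)=\frac76\kappa\sum_{k\ge1}2^kW_k .
\end{equation}
An integer-valued variable with mean $m\le1$ has variance at least $m(1-m)$. The term with $N4^{-k}\in[\frac18,\frac12)$ therefore gives $\bar v(N)\ge c\sqrt N$, so $\sigma^2>0$.

If $0<|A|<1$, the measure with density $m+\eps(\mathbf 1_A-|A|)$, for small $\eps>0$, shows that $T_A(m)>0$. The lower bound in~\eqref{eq:cutG} gives $\bar T(4m)\ge2\bar T(m)$. Hence $\tau>0$.

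Now let $N\ge\la\ge1$ and $k=\lceil\sqrt N\rceil$, and let $B$ be a union of squares of level $k$. Lemma~\ref{lem:meanfield}(a) gives
\[
g_B(N)\le\sup_{\nu\in\cM_N}\big\{\la(\nu(B)-N|B|)-\beta\gamma_k\cE(\nu)\big\}+CN^{3/2}\le\frac{G_B(N)}{\gamma_k}+CN^{3/2}\le G_B(N)+CN^{3/2}.
\]
In the second step we tested $G_B$ on $\gamma_k\nu+(1-\gamma_k)N\Leb$, and in the third we used $G_B(N)\le N^2$. By~\eqref{eq:energy}, the supremum defining $G_B$ may be restricted to $\nu=\nu^{(k)}$. So Lemma~\ref{lem:meanfield}(b) gives $g_B(N)\ge G_B(N)-\la-CN^{3/2}$.

Take for $B$ the union of the squares of level $k$ contained in $H=H(\theta,s)$. It contains $H(\theta,s-2^{1-k})$, so the monotonicity in Claim~\ref{cl:basic} yields $\int|f_H(N)-f_B(N)|\dd H\le C2^{-k}\la N$. Together with~\eqref{eq:lip}, this gives $|\bar g(m)-\bar G(m)|\le Cm^{3/2}$ for all real $m\ge\la$. By~\eqref{eq:rate}, for $m=4^j\rho\ge\la$,
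\[
|\La_\rho(\la)-\Gamma_\rho(\la)|\le Cm+C\la^{3/2}(\la/m)^{1/4}.
\]
Choose $m\asymp\la^{7/5}$. The final assertion follows from the two asymptotic formulas, since $\La_\rho$ is non-decreasing on $[0,\infty)$.
\end{proof}

Since $\tau$ is continuous and bounded between positive constants, $\Psi$ is positive and continuous. It is clearly invariant under $\rho\mapsto4\rho$.

\section{Fluctuations below volume order}\label{sec:surface}
In this section $\sqrt R\ll t\ll R^2$. We treat the sign $+$. For the other sign, replace $\la$ by $-\la$ and recall that $\La_n$ and $\Gamma_n$ are even.

Put $x=t/R$ and $\la_0=\max(x,x^2)$. Then
\[
R\psi(\la_0)=\la_0t\to\infty,\qquad\br{\la_0}\ll R^2,\qquad R\br{\la_0}^{3/2}\ll t^2 .
\]
We have $\psi(u\la)\ge u^{3/2}\psi(\la)$ for $u\ge1$, and the reverse inequality for $u\le1$. Since $\La_n\asymp\psi$, we can fix $C_1\ge1$ with
\begin{equation}\label{eq:C1}
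R\La_n(C_1\la_0)\ge3C_1\la_0t .
\end{equation}
For the same reason $RI_n(x)\asymp\la_0t$, and the supremum defining $I_n(x)$ is attained at some $\la_*\in[c\la_0,C_1\la_0]$.

\subsection{Proof of Theorem~\ref{thm:main}: the upper bound for $\sqrt R\ll t\ll R^2$}
By Markov's inequality and~\eqref{eq:pressure},
\[
\log\bP[\Delta_n(D)\ge t]\le g_D(n,\la_*)-\la_*t=-RI_n(x)+o(\la_0t),
\]
which is the required bound. \qed

\subsection{Proof of Theorem~\ref{thm:main}: the lower bound for $\sqrt R\ll t\ll R^2$}
Fix $\eps\in(0,\frac14)$ and a large $M=M(\eps)$. Choose $k$ so that $m=n4^{-k}\in[M\br{C_1\la_0},4M\br{C_1\la_0})$. Write $\Delta_n(D)=Y_1+Y_2$, where
\[
Y_1=\bE[\Delta_n(D)\mid\cF_k],\qquad Y_2=\sum_{Q\in\cV_k}\big(\mu_n(D\cap Q)-|D_Q|\mu_n(Q)\big).
\]
Letting $\la\to0$ in~\eqref{eq:pressure} shows that $\Var Y_1\le\Var\mu_n(D)\le CR\ll t^2$. By Lemma~\ref{lem:tail}, the variable $\Xi=\sum_{Q\in\cV_k}(1+|\Delta_n(Q)|)^2$ has mean at most $CR/\sqrt m$. So the event
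\[
\mathcal G=\big\{|Y_1|\le\eps t,\ \Xi\le4\bE\Xi\big\}\in\cF_k
\]
eventually has probability at least $\frac12$. From now on we condition on $\cF_k$ and assume that $\mathcal G$ holds.

The terms of $Y_2$ are independent, and the logarithmic moment generating function of $Y_2$ is
\[
\chi(\la)=\sum_{Q\in\cV_k}g_{D_Q}(\mu_n(Q),\la).
\]
By~\eqref{eq:lip2}, for $0<\la\le C_1\la_0$, replacing each $\mu_n(Q)$ by $m$ changes this sum by at most
\[
C\la^2(m/\br\la)^{1/4}\,\Xi\le CR\psi(\la)M^{-1/4}.
\]
Apply Proposition~\ref{prop:D} with $M'=4MC_1/\eps$. If $M$ is large enough, then eventually
\begin{equation}\label{eq:chi}
|\chi(\la)-R\La_n(\la)|\le\eps\la_0t\qquad\text{for }\eps\la_0\le\la\le C_1\la_0 .
\end{equation}

We have $\chi(0)=\chi'(0)=0$. By~\eqref{eq:C1}, \eqref{eq:chi} and convexity, $\chi'(C_1\la_0)\ge2t$. Choose $\la\in[0,C_1\la_0]$ with $\chi'(\la)=(1+2\eps)t$, and tilt the conditional law by $e^{\la Y_2-\chi(\la)}$. Under the tilted law $Y_2$ has mean $(1+2\eps)t$. Its terms remain independent, and the term for $Q$ lies in an interval of length $\mu_n(Q)$. So its variance is at most
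\[
\sum_{Q\in\cV_k}\mu_n(Q)^2\le m^2\,\Xi\le CRm^{3/2}\ll t^2 .
\]
By Chebyshev's inequality, $Y_2\in[(1+\eps)t,(1+3\eps)t]$ with tilted probability at least $\frac12$. Hence
\[
\bP\big[Y_2\ge(1+\eps)t\mid\cF_k\big]\ge\tfrac12\exp\big(\chi(\la)-(1+3\eps)\la t\big).
\]
Moreover $\chi(\la)-\la t\ge-RI_n(x)-\eps\la_0t$. For $\la\ge\eps\la_0$ this follows from~\eqref{eq:chi}, and for smaller $\la$ it holds because $\chi$ and $I_n$ are non-negative. Altogether,
\[
\bP[\Delta_n(D)\ge t]\ge\tfrac14\exp\big(-RI_n(x)-4C_1\eps\la_0t\big).
\]
Since $RI_n(x)\asymp\la_0t\to\infty$ and $\eps$ is arbitrary, the first case of Theorem~\ref{thm:main} is proved. \qed

\subsection{Proof of Theorem~\ref{thm:regimes}(a),(b), and the overlap of the two ranges}
Suppose that a convex function $\Phi$ with $\Phi(0)=0$ equals $R\La_n+o(\la_0t)$ uniformly on $[0,C_1\la_0]$. By~\eqref{eq:C1}, larger values of $\la$ do not affect its Legendre transform at $t$, so
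\[
\sup_{\la\ge0}\{\la t-\Phi(\la)\}\sim RI_n(x).
\]
If $x\to0$, Proposition~\ref{prop:asym} allows $\Phi(\la)=\frac12R\sigma^2(n)\la^2$, which proves (a). If $x\to\infty$, it allows $\Phi=R\Gamma_n$. Substituting $\la=\beta x^2y$ in~\eqref{eq:Gamma} then gives $I_n(x)\sim\beta x^3\Psi(n/x^2)$, which proves (b).

If $x\to\infty$ we may also take $\Phi(\la)=G_D(n,\la)$. Indeed, \eqref{eq:pressure} applies on $[\eps\la_0,C_1\la_0]$ for each $\eps>0$, and on $[0,\eps\la_0]$ both $\Phi$ and $R\La_n$ are $O(\eps\la_0t)$ by monotonicity. The function $E_+$ is finite, convex and non-decreasing on $(-\infty,t_+]$, and $G_D(n,\la)=\sup_u\{\la u-\beta E_+(u)\}$ for $\la\ge0$. Also $t_\pm\ge cR^2\gg t$; for $t_+$, compare $D$ with its bounding rectangle. So convex duality gives $\beta E_+(t)=\sup_{\la\ge0}\{\la t-G_D(n,\la)\}$. We conclude that
\begin{equation}\label{eq:overlap}
\beta E_\pm(t)\sim RI_n(t/R)\asymp t^3/R^2\qquad\text{if }R\ll t\ll R^2 .
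\end{equation}
This proves the second case of Theorem~\ref{thm:main} when $t\ll R^2$. \qed

\section{Holes and overcrowding}\label{sec:bulk}
By passing to subsequences, it remains to prove Theorem~\ref{thm:main} when $c_0R^2\le t\le t_\pm$ for some fixed $c_0>0$. In this section constants may depend on $c_0$.

Let $A=D$ for the sign $+$, and $A=[0,1)^2\setminus D$ for the sign $-$. The event of interest is then $\{\Delta_n(A)\ge t\}$. Write $E=E_\pm(t)$ and
\[
J=1+\max\{0,\log_4(t/R^2)\}.
\]
Let $h$ be the least level with $n4^{-h}\le t$. Then $\ell-h=J+O(1)$.

We often modify a measure $\nu$ by removing mass $\eta$ from a square $Q$ and adding $\eta\omega$, where $\omega$ is a probability measure on $Q$. By the first formula in~\eqref{eq:energy}, this raises the energy by at most
\begin{equation}\label{eq:move}
\eta\|\nu\|_Q\|\omega\|_Q+\tfrac12\eta^2\|\omega\|_Q^2 .
\end{equation}
The first term may be omitted if all the mass of $Q$ is moved. We also have
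\begin{equation}\label{eq:norm}
\|\nu\|_Q^2\le4\cE(\nu)+3(n|Q|)^2\qquad\text{for }\nu\in\cM_n .
\end{equation}

\subsection{The size of the minimal energy}
\begin{lemma}\label{lem:size}
We have $E\asymp t^2J$. Moreover, let $1\le b\le4$ and $j_1\ge0$. The following hold with $C$ depending also on $j_1$.
\begin{enumerate}
\item[(a)] If $D$ meets at most $b$ squares of each level $j\in[h,\ell-j_1]$, then $E_+(t)\ge t^2(J-C)/(2b)$.
\item[(b)] If $D$ contains $b$ squares of level $\ell+j_1$, no two of which lie in the same square of level $h+j_1$, then $E_+(t)\le(t+n|D|)^2(J+C)/(2b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\nu\in\cM_n$ satisfy $\nu(D)\ge t$, and let $h<j\le\ell-j_1$. The sum of $\nu(Q)-n|Q|$ over the squares of level $j$ that meet $D$ is at least $t(1-4^{1+h-j})$. Apply the Cauchy--Schwarz inequality and sum over $j$.

(b) Let $t'=t+n|D|\le n$, and let $h'=h+O(1)$ be the largest level with $n4^{-h'}\ge t'$. Denote by $\omega_a$ the uniform probability measures on the $b$ given squares, and by $\omega_a'$ those on their ancestors of level $h'$. The measure
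\[
\nu=n\Leb+\frac{t'}b\sum_a(\omega_a-\omega_a')
\]
belongs to $\cM_n$ and satisfies $\nu(D)\ge t'$. Consider the Euclidean norm of the vector $(\nu(Q)-n|Q|)_{Q\in\cD_j}$. It vanishes for $j\le h'$ and never exceeds $2t'$. It is at most $t'(b^{-1/2}+2^{h'-j})$ for $h+j_1\le j\le\ell+j_1$, and at most $2t'2^{\ell+j_1-j}$ for $j>\ell+j_1$. Summing the squares of these norms proves (b).

The hypothesis of (a) always holds with $b=4$, and by~\eqref{eq:room} that of (b) always holds with $b=1$. For the sign $-$ we have $t\asymp R^2$. Starting from $n\Leb$, move all the mass of each square of level $\ell$ that meets $D$ onto the subsquare provided by~\eqref{eq:room}. By~\eqref{eq:move}, this shows that $E_-(t)\le CR^4$.

It remains to bound $E$ from below when $J$ is bounded. Since~\eqref{eq:overlap} holds along every sequence, there is $\eps_0>0$ such that $E_\pm(u)\ge cu^3/R^2$ whenever $R/\eps_0\le u\le\eps_0R^2$. By monotonicity, $E\ge cR^4$.
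\end{proof}

\subsection{Moving mass away from the boundary}
Given $K\ge0$, let $A^-$ be the union of the squares of level $\ell+K$ contained in $A\setminus\partial D$, and let $A^+=A^-\cup\bigcup\cV_{\ell+K}$. Thus $A^-\subset A\subset A^+$.

\begin{lemma}\label{lem:stable}
For every sufficiently small $\delta>0$ there is $K\le C_\delta J^2$ with the following property. If $\nu\in\cM_n$ satisfies $\cE(\nu)\le2E$ and $\nu(A^+)\ge n|A|+(1-\delta)t$, then there is $\nu'\in\cM_n$ with
\[
\nu'(A^-)\ge m_*:=\min\big\{n,\ n|A|+(1+\delta)t\big\},\qquad\cE(\nu')\le\cE(\nu)+C\delta t^2J .
\]
The constant $C$ does not depend on $\delta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:size},
\[
\Sigma:=\sum_{j\ge0}\sum_{Q\in\cV_{\ell+j}}\nu(Q)^2\le4\cE(\nu)+CR^4\le Ct^2J .
\]
A union $U$ of $N$ squares from $\cV_{\ell+k}$, with $k\geq1$, is covered by at most $N$ squares from $\cV_{\ell+j}$ for each $0\le j\le k$. Applying Cauchy--Schwarz at each of these levels gives
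\begin{equation}\label{eq:few}
\nu(U)^2\le N\Sigma/k .
\end{equation}

\emph{Step 1: choosing a window of levels.} Let $p=\lceil J/\delta^2\rceil$. Given $k_1\ge0$, put $k'=k_1+p$ and $k_2=(2^{k_1}+k')p$. Let $\mathcal Q$ consist of the maximal squares among the good squares with level in $[\ell+k_1,\ell+k_2]$. We choose $k_1$ so that
\begin{equation}\label{eq:window}
\sum_{Q\in\mathcal Q}\nu(Q)^2\le C\delta t^2J .
\end{equation}

If $J\ge1/\delta$, take $k_1=0$. A square $Q\in\cD_\ell$ has at least $J/2$ ancestors of level at least $h$, and each contributes at least $\frac12(\nu(Q)-t)_+^2$ to $\cE(\nu)$. So $\nu(Q)\le Ct$. The squares of $\mathcal Q$ are disjoint and lie in at most four such $Q$. Hence the sum in~\eqref{eq:window} is at most $Ct^2\le C\delta t^2J$.

If $J<1/\delta$, form $\lceil1/\delta\rceil$ consecutive disjoint windows $[k_1,k_2]$, starting from $k_1=0$. For one of them the sum is at most $\delta\Sigma$.

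In either case, let $K=2k_2+1+j_0$ for the largest $k_2$ considered. Then $K\le C_\delta J^2$, and $K$ does not depend on $\nu$.

\emph{Step 2: the uncovered part of the boundary.} Let $U$ be the union of the squares $S\in\cV_{\ell+k_2}$ that lie in no member of $\mathcal Q$. For such an $S$, pick $x\in S\cap\partial D$. If $\dist(x,\mathcal X)<C_0d_{k'}$, then $S$ lies in one of $O(1)$ squares from $\cV_{\ell+k'}$.

Otherwise, let $j\in[k_1,k']$ be minimal with $\dist(x,\mathcal X)\ge C_0d_j$. None of the squares of levels $\ell+j,\dots,\ell+k_2$ that contain $x$ is good. So the binary digits of each coordinate of $x$ are constant in positions $\ell+j+1,\dots,\ell+k_2$. This means that $S$ is one of the four corner subsquares of its ancestor of level $\ell+j$. For $j=k_1$ there are $O(2^{k_1})$ possible ancestors. For each $j>k_1$ there are $O(1)$, because then $\dist(x,\mathcal X)<2C_0d_j$.

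Applying~\eqref{eq:few} to each of the two cases, we get
\[
\nu(U)\le C\sqrt{\Sigma/k'}+C\sqrt{(2^{k_1}+k')\Sigma/k_2}\le C\delta t .
\]

\emph{Step 3: the good squares.} Move all the mass of each $Q\in\mathcal Q$ onto the measure $\omega$ of Claim~\ref{cl:good}, which is carried by $A^-$. Call the result $\nu_1$. By~\eqref{eq:move} and~\eqref{eq:window}, $\cE(\nu_1)\le\cE(\nu)+C\delta t^2J$. Since $A^+\setminus A^-\subset U\cup\bigcup\mathcal Q$, we have $\nu_1(A^-)\ge\nu(A^+)-\nu(U)$. The missing mass $\eta=m_*-\nu_1(A^-)$ is therefore at most $C\delta t$. If $\eta\le0$ we are done.

\emph{Step 4: the missing mass.} Consider first the sign $-$. The complement of $A^-$ has $\nu_1$-mass at least $\eta$, and it lies in at most four squares of level $\ell$. Move a total mass $\eta$ from it onto the subsquares given by~\eqref{eq:room}, staying within each of these squares. By~\eqref{eq:move} and~\eqref{eq:norm}, this costs at most $C\delta t^2J$.

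For the sign $+$ we have $m_*\le Ct$. Take $Q'\subset D$ of level $\ell+j_0$. After increasing $j_0$ by two, we may assume that $Q'$ misses $\partial D$, so that $Q'\subset A^-$. Let $Q$ be the smallest ancestor of $Q'$ with $\nu_1(Q)\ge m_*$. It exists because $m_*\le n$, and $Q\ne Q'$ because $\eta>0$. One child of $Q$ has mass below $m_*$, so
\[
n|Q|/4\le m_*+\sqrt{2\cE(\nu_1)}\le Ct\sqrt J .
\]
By~\eqref{eq:norm}, $\|\nu_1\|_Q\le Ct\sqrt J$. Also $Q'$ lies $O(J)$ levels below $Q$, so its uniform probability measure $\omega$ satisfies $\|\omega\|_Q\le C\sqrt J$. The set $Q\setminus A^-$ has $\nu_1$-mass at least $\eta$. By~\eqref{eq:move}, moving mass $\eta$ from it onto $\omega$ costs at most $C\delta t^2J$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} for $t\ge c_0R^2$}
Fix a small $\delta$, and take $K$ from Lemma~\ref{lem:stable}. Let $i$ be the least level with $m=n4^{-i}\le t^{5/4}$. Either $i=0$ and $m=n\ge t$, or $m>t^{5/4}/4$. Put $k=\lceil\sqrt m\rceil$. Both $|\ell-i|$ and $J$ are $O(\log t)$, and for large $R$ we have $i\le\ell$ and $i+k\ge\ell+K$.

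Let $Q_1,\dots,Q_b$, with $b\le4$, be the squares of level $i$ that meet $D$. Put $N_a=\mu_n(Q_a)$ and
\[
\mathcal G=\big\{|N_a-m|\le t^{9/8}\text{ for all }a\big\}\in\cF_i .
\]
Lemma~\ref{lem:tail} gives $\bP[\mathcal G^c]\le C\exp(-ct^{9/4})$. This is negligible, since $E\asymp t^2J\ll t^{9/4}$. On $\mathcal G$ we have $N_a\sim m$, with equality if $i=0$. So the error terms of Lemma~\ref{lem:meanfield} for the gases in the squares $Q_a$ are $O(m^{3/2})=o(t^2)$. We condition on $\cF_i$ and assume that $\mathcal G$ holds.

\emph{Upper bound.} Given a configuration with $\Delta_n(A)\ge t$, let $\nu\in\cM_n$ equal $(m/N_a)\mu_n^{(i+k)}$ on each $Q_a$ and $n\Leb$ elsewhere. For the sign $+$ we have $\nu(A^+)\ge(1-o(1))\mu_n(D)$. For the sign $-$ we have $n-\nu(A^+)\le(1+o(1))\mu_n(D)$. Since $n|D|\le Ct$, in both cases $\nu(A^+)\ge n|A|+(1-\delta)t$ for large $R$.

Because $m_*\ge n|A|+t$, Lemma~\ref{lem:stable} implies that $\cE(\nu)\ge(1-C\delta)E$. By~\eqref{eq:energy},
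\[
\sum_a\cE\big(((\mu_n)_{Q_a})^{(k)}\big)=(1+o(1))\cE(\nu)\ge(1-C\delta-o(1))E .
\]
By Proposition~\ref{prop:basic} and Lemma~\ref{lem:meanfield}(a), the joint conditional density of the rescaled configurations in the $Q_a$ is therefore at most $\exp(-(1-C\delta-o(1))\beta E)$ on our event. The reference Lebesgue measure has mass one, so the conditional probability obeys the same bound.

\emph{Lower bound.} Apply Lemma~\ref{lem:stable} to a near-minimizer for $E$, and average the result over the squares of level $i+k$. This gives $\nu'=\nu'^{(i+k)}\in\cM_n$ with $\nu'(A)\ge m_*$ and $\cE(\nu')\le(1+C\delta)E$. We have $|\nu'(Q_a)-m|\le Ct\sqrt J$, and $\nu'(Q_a)=m$ if $i=0$. So $\nu'(Q_a)\sim m\sim N_a$.

Let $\nu_a$ be the multiple of $\nu'|_{Q_a}$ that has mass $N_a$. By Lemma~\ref{lem:meanfield}(b) and~\eqref{eq:energy}, the event
\[
\big\{\mu_n(A\cap Q_a)\ge\lfloor\nu_a(A)\rfloor\text{ for all }a\big\}
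\]
has conditional probability at least $\exp(-(1+C\delta+o(1))\beta E)$. We check that it implies $\Delta_n(A)\ge t$.

Suppose that $m_*<n$. For the sign $+$ we get $\mu_n(D)\ge(1-o(1))\nu'(D)-4$, and for the sign $-$ we get $\mu_n(D)\le(1+o(1))\nu'(D)+4$. The margin $\delta t$ in $m_*$ absorbs these errors. Suppose instead that $m_*=n$. Then $\nu'$ is carried by $A$, so all the points in the squares $Q_a$ lie in $A$. For the sign $-$ this gives $\mu_n(D)=0$. For the sign $+$ we have $n\le Ct$, so $i=0$ and $\mu_n(D)=n$. In both cases $\Delta_n(A)=t_\pm\ge t$.

Since $\delta$ is arbitrary, the proof of Theorem~\ref{thm:main} is complete. \qed

\subsection{Proof of Theorem~\ref{thm:regimes}(c)}
Here $J\sim\log_4(t/R^2)\to\infty$ and $n|D|\ll t$. Theorem~\ref{thm:main} and Lemma~\ref{lem:size}, with $b=4$ in (a) and $b=1$ in (b), give the bounds $\frac18$ and $\frac12$.

Now fix a rational $z$. A non-dyadic coordinate of $z$ stays at distance at least $c_z2^{-j}$ from $2^{-j}\bZ$ for all $j$. So for a suitable $j_1=j_1(z,\Omega)$, the set $D$ meets at most $2^q$ squares of each level $j\le\ell-j_1$. A dyadic coordinate of $z$ determines a grid line at every level $j\ge j_1$, once $j_1$ is large. These $q$ lines cut $D$ into $2^q$ parts, each containing a square of level $\ell+j_1$. Hence both parts of Lemma~\ref{lem:size} apply with $b=2^q$. \qed

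\section{Oscillation of the constants}\label{sec:osc}
\subsection{Proof of Theorem~\ref{thm:osc}(a)}
For the gas with $N$ points, let $W(m)$ be the variance of the count in a dyadic square whose expected count is $m$. By~\eqref{eq:var},
\[
N^{-1/2}\bar v(N)=\tfrac76\kappa S_N,\qquad S_N=\sum_{m\in\{N/4,\,N/16,\,\dots\}}m^{-1/2}W(m).
\]
For $N=2\cdot4^k$, keep only the terms $m=\frac12,\frac18,\dots$ and use $W(m)\ge m(1-m)$. This gives $S_N\ge5\sqrt2/7>1$.

By~\eqref{eq:top}, a gas with any number $N'$ of points satisfies $\bE|X|^2\le\mathbf 1_{\{4\nmid N'\}}+\delta$, where $\delta=\delta(\beta)\to0$ as $\beta\to\infty$. Now let $N=4^k$. For $m\ge4$, a count with mean $m$ fails to be divisible by $4$ with probability at most $W(m)$. Hence
\[
W(m/4)\le\tfrac1{16}W(m)+\tfrac14\big(W(m)+\delta\big).
\]
Starting from $W(N)=0$, we get $W(m)\le\delta$ for all $m\ge1$. Subdividing a square cannot increase the number of pairs of points that share a square. So for $m<1$ the second factorial moment of the count is at most $mW(1)$, and $W(m)\le m(1-m)+\delta m$. Summing gives $S_N\le\frac67+3\delta$. Thus $\sigma^2(1)<\sigma^2(2)$ as soon as $\delta\le\frac1{21}$. \qed

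\subsection{A boundary parallel to an axis}
\begin{lemma}\label{lem:quadratic}
Let $H=H(0,s)$, where $s\in(0,1]$ is a dyadic rational, and let $k\ge0$. On the interval $\frac{15}2\cdot4^k<m<12\cdot4^k$, the function $T_H(m)$ is a polynomial of degree at most two.
\end{lemma}

\begin{proof}
Write $s=\sum_{j=1}^N\eps_j2^{-j}+2^{-N}$ with $\eps_j\in\{0,1\}$ and $N\ge1$. We ignore null sets. Call a square of level at most $N$ \emph{critical} if it meets the line $x_1=s-2^{-N-1}$. A critical square of level $j-1<N$ has two critical children. Its other two children lie inside $H$ if $\eps_j=1$, and outside $H$ if $\eps_j=0$. The critical squares of level $N$ lie inside $H$.

By~\eqref{eq:energy}, we may restrict the supremum defining $T_H(m)$ to measures $\nu=\nu^{(N)}$. This is a strictly concave problem in finitely many variables, so it has a unique maximizer $\nu$. By uniqueness, $\nu$ is uniform on each non-critical square, and it is invariant under flipping any binary digit of $x_2$. Let $m_j$ be the mass of a critical square of level $j$, and let $y_j$ be the mass of each of its non-critical siblings. Then $m_0=m$ and $m_{j-1}=2m_j+2y_j$.

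The optimality conditions say that $\sum_{Q\ni x}\nu(Q)-\mathbf 1_H(x)$ is at least some constant $u_*$, with equality where the density is positive. With $u_j=u_*-m_0-\dots-m_j$, they become
\[
y_j=\tfrac34(u_{j-1}+\eps_j)_+,\qquad m_N=\tfrac34(u_{N-1}+1)_+ .
\]
If $u_{N-1}\le-1$, all the masses would vanish, by backward induction. So $m_N=3(u_N+1)>0$, every $u_j$ exceeds $-1$, and the density is positive throughout $H$.

We claim that
\begin{equation}\label{eq:voltage}
\max(u_j+1,\,3u_j)\le m_j\le3(u_j+1)\qquad(0\le j\le N).
\end{equation}
This holds for $j=N$. Suppose that it holds for some $j\ge1$, and put $u=u_{j-1}=u_j+m_j$. Then
\begin{equation}\label{eq:voltage2}
\max\big(\tfrac12(u+1),\tfrac34u\big)\le m_j\le\tfrac34(u+1),\qquad\tfrac34u_+\le y_j\le\tfrac34(u+1).
\end{equation}
Adding these gives~\eqref{eq:voltage} for $j-1$.

By~\eqref{eq:voltage2}, $u_j\le u_{j-1}/4$ and $u_j+1\ge(u_{j-1}+1)/4$. By~\eqref{eq:voltage}, $u_0\le m/3\le u_0+1$. Hence
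\[
4^{-j}m/3-1\le u_j\le4^{-j}m/3 .
\]
For $m$ in the given interval, this yields $u_j>\frac32$ for $j\le k$, and $u_j<1$ for $j\ge k+1$.

Now let $j<N$ with $\eps_{j+1}=0$, so that $y_{j+1}>0$ exactly when $u_j>0$. If $j\le k$, then $u_j>0$. If $j\ge k+2$, then $u_j+1\le\frac12(u_{j-1}+1)<1$, so $u_j<0$. If $j=k+1$, then $u_j>0$. Otherwise we would have $m_j=2m_{j+1}\le\frac32(u_j+1)\le\frac32$, and hence $u_k=u_j+m_j\le\frac32$, a contradiction.

So the support of $\nu$ is the same for all $m$ in the interval. The maximizer therefore maximizes the same strictly concave quadratic function over all signed measures $\nu=\nu^{(N)}$ of mass $m$ carried by this fixed set. Consequently it depends affinely on $m$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:osc}(b)}
The proof of Proposition~\ref{prop:limit} applies to each direction separately. It shows that
\[
\tau_\theta(\rho)=\lim_{k\to\infty}(4^k\rho)^{-1/2}\int_\bR T_{H(\theta,s)}(4^k\rho)\dd s
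\]
exists, uniformly in $\theta$, and that $\tau(\rho)=\int\tau_\theta(\rho)r(\theta)\dd\theta$. As in Proposition~\ref{prop:asym}, $\tau_\theta>0$. The set $H(\theta',s)$ lies between the two sets $H(\theta,s\pm2|\theta-\theta'|)$. By the monotonicity in Claim~\ref{cl:basic}, the integrals above are therefore continuous in $\theta$, and so is $\tau_\theta(\rho)$.

The function $s\mapsto T_{H(0,s)}(m)$ has bounded variation, so its integral is a limit of dyadic Riemann sums. Pointwise limits of polynomials of degree at most two are again such polynomials. By Lemma~\ref{lem:quadratic}, the positive function $\sqrt\rho\,\tau_0(\rho)$ is thus a polynomial on $(\frac{15}2,12)$. Hence $\tau_0(\rho_1)\ne\tau_0(\rho_2)$ for some $\rho_1,\rho_2$. Set
\[
\mathcal L(\Omega)=\tau(\rho_1)-\tau(\rho_2)=\int_0^{2\pi}\big(\tau_\theta(\rho_1)-\tau_\theta(\rho_2)\big)r(\theta)\dd\theta .
\]
The measure $r(\theta)\dd\theta$ is the surface area measure of $\Omega$. It is weakly continuous in the Hausdorff metric and additive under Minkowski sums. For increasingly thin axis-parallel ellipses, after normalization, it concentrates at the axis directions, where $\tau_\theta=\tau_0$ by symmetry. So $\mathcal L(\Omega_0)\ne0$ for every sufficiently eccentric such ellipse $\Omega_0$. The set $\{\mathcal L\ne0\}$ is open, and it is dense because $\mathcal L(\Omega+\eps\Omega_0)=\mathcal L(\Omega)+\eps\mathcal L(\Omega_0)$.

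Finally, $|x|^3\Psi(x^{-2})$ is the Legendre transform of the convex function $|\la|^{3/2}\tau(1/|\la|)$. If $\Psi$ were constant, then by duality $\tau$ would be constant, and $\mathcal L(\Omega)$ would vanish. \qed

\subsection{Proof of Theorem~\ref{thm:osc}(c)}
For almost every $z$, every tail of the sequence $2^hz \bmod\bZ^2$, $h\ge0$, is dense in the torus. Fix such a $z$ and a large $R$, and let $n$ run through the powers of $4$. Then $h$ runs through all large integers, while $\ell-h$ stays fixed.

So for infinitely many $n$, the point $z$ lies within $c2^{-\ell}$ of the center of a square of level $h$, with $c$ as small as we like. For these $n$, Lemma~\ref{lem:size}(b) applies with $b=4$. For infinitely many other $n$, the point $z$ lies within $c2^{-\ell}$ of the point with relative position $(\frac13,\frac13)$ in a square of level $h$. For these $n$, Lemma~\ref{lem:size}(a) applies with $b=1$. In both cases $j_1$ depends only on $\Omega$. The result now follows from Theorem~\ref{thm:main} and the bounds in Theorem~\ref{thm:regimes}(c). \qed

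\end{document}
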